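\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cHH}{\widehat{\mathrm{HH}}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{main}{Main result}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title[Existence of BV structures on complete cohomology]
{On the existence of Batalin-Vilkovisky structures on the complete cohomology ring of a Frobenius algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

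\begin{abstract}
The complete cohomology ring of a Frobenius algebra is known to be a Batalin-Vilkovisky algebra if the Nakayama automorphism is semisimple. We show that, over every field, this is false without the hypothesis. For elementary algebras with radical cube zero which are local, or are defined in characteristic zero, we prove that the hypothesis is necessary as well as sufficient. For self-injective Nakayama algebras we remove it in all characteristics.
\end{abstract}

\maketitle

\section*{Introduction}

In 1963, Gerstenhaber \cite{Ger} found a Lie bracket of degree $-1$ on the Hochschild cohomology ring $\HH^\bullet(A)$ of an algebra $A$. One calls $\HH^\bullet(A)$ a {\it Batalin-Vilkovisky (BV) algebra} if this bracket measures the failure of some square zero operator to be a derivation. Tradler \cite{Tradler} constructed such an operator for symmetric algebras. Lambre, Zhou and Zimmermann \cite{LZZ}, and independently Volkov \cite{Volkov}, did so for Frobenius algebras whose Nakayama automorphism is semisimple, that is, diagonalizable over the algebraic closure.

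A Frobenius algebra also has a {\it complete cohomology ring} $\cHH^\bullet(A)$, which goes back to Nakayama \cite{Nakayama} and lives in all integer degrees. Wang \cite{Wang1,Wang2} extended the Gerstenhaber bracket to it and obtained a BV structure in the symmetric case. Itagaki, Sanada and Usui \cite{ISU} then proved that $\cHH^\bullet(A)$ is a BV algebra whenever the Nakayama automorphism is semisimple.

It is natural to ask whether semisimplicity is needed. For Hochschild cohomology the question was raised in \cite{LZZ}. Recently, Bian, Itagaki, Kou, Lyu and Zhou \cite{BIKLZ} showed that $\HH^\bullet(A)$ is a BV algebra for every self-injective Nakayama algebra. As a negative answer to the general question they quote a statement of Herscovich and Li \cite{HL} on the Fomin-Kirillov algebra on three generators, in characteristic other than $2$ and $3$. We make no use of that statement (see Remark \ref{rem-FK}). These works concern Hochschild cohomology, and we know of no earlier counterexample for complete cohomology. The two problems are different, as Main result \ref{main2} shows.

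In this paper, we answer the question for complete cohomology over every field, by proving a converse to the theorems of \cite{ISU,LZZ,Volkov}. An algebra with radical $J$ is {\it elementary} if $A/J\cong k\times\cdots\times k$.

\begin{main}[Theorem \ref{theo-main}]\label{main1}
Let $A$ be a connected elementary Frobenius algebra over a field $k$, with $J^3=0$ and Nakayama permutation $\pi$. Assume that $A$ is local or that $2\ord(\pi)\neq0$ in $k$. Then the following are equivalent:
\begin{enumerate}
\item $A$ has a semisimple Nakayama automorphism;
\item $\cHH^\bullet(A)$ is a BV algebra;
\item $\HH^\bullet(A)$ is a BV algebra.
\end{enumerate}
\end{main}

It follows that the theorem of \cite{ISU} is optimal among conditions on the minimal polynomial of the Nakayama automorphism (Corollary \ref{cor-optimal}). Over an algebraically closed field, the smallest Frobenius algebras whose complete cohomology is not a BV algebra have dimension $4$ if $\chr k\ne2$, and dimension $5$ if $\chr k=2$ (Proposition \ref{prop-min}).

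Our second result gives BV structures beyond the semisimple case. It also shows that neither the condition on $\pi$ nor the condition $J^3=0$ can be dropped from Main result \ref{main1}.

\begin{main}[Theorem \ref{theo-Nak} and Proposition \ref{prop-eight}]\label{main2}\
\begin{enumerate}
\item The complete cohomology ring of every self-injective Nakayama algebra $kQ/R_Q^N$ is a BV algebra, in any characteristic.
\item If $\chr k=0$, there is a local Frobenius algebra $A$ with $J^4=0$ and without semisimple Nakayama automorphisms such that $\cHH^\bullet(A)$ is a BV algebra and $\HH^\bullet(A)$ is not.
\end{enumerate}
\end{main}

We do not obtain a criterion for arbitrary Frobenius algebras. Among the algebras with $J^3=0$, we do not classify the non-local ones with $2\ord(\pi)=0$ in $k$.

The Nakayama automorphism always acts trivially on $\HH^\bullet(A)$ (Su\'arez-\'Alvarez \cite{SA}), so we look for its Jordan blocks on the chain level. We use the twisted cyclic operator which underlies the Connes operator of Kowalzig and Kr\"ahmer \cite{KK}. A suitable Jordan block of this operator determines the constant term of $\Delta(E)$, where $\Delta$ is a BV operator and $E$ is the Euler derivation. Two such blocks can give two different values.

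This paper is organized as follows. Section \ref{sec-prelim} fixes conventions and states the known results that we use. Section \ref{sec-obs} develops the obstruction for graded Frobenius algebras of any Loewy length. In Section \ref{sec-cube} we prove Main result \ref{main1}. Section \ref{sec-Nak} treats self-injective Nakayama algebras, and Section \ref{sec-ex} contains three examples.

\section{Preliminaries}\label{sec-prelim}

Throughout, $k$ is a field and algebras are finite dimensional over $k$. We write $J$ for the radical, and {\it connected} means indecomposable as an algebra. For an automorphism $\theta$ of $A$, the bimodule $A_\theta$ is $A$ with the right action twisted by $\theta$.

\subsection{Gerstenhaber algebras and BV algebras}
We write products in cohomology by juxtaposition and use the signs of \cite{Ger,Tradler}.

\begin{defi}
A Gerstenhaber algebra is a {\it BV algebra} if it admits a linear operator $\Delta$ of degree $-1$ such that $\Delta^2=0$ and
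\begin{equation}\label{BV}
[\alpha,\beta]=-(-1)^{(|\alpha|-1)|\beta|}\bigl(\Delta(\alpha\beta)-\Delta(\alpha)\beta-(-1)^{|\alpha|}\alpha\Delta(\beta)\bigr)
\end{equation}
for all homogeneous $\alpha,\beta$.
\end{defi}

The bracket is part of the data, as it is in the proof of the theorem of \cite{ISU}. Otherwise $\Delta=0$ would always qualify. For $\alpha$ of odd degree, (\ref{BV}) reads
\begin{equation}\label{BVodd}
[\alpha,\beta]=\Delta(\alpha)\beta-\alpha\Delta(\beta)-\Delta(\alpha\beta).
\end{equation}

Let $A=S\oplus J$ be elementary, where $S=\bigoplus_ike_i$ is spanned by a complete set of primitive orthogonal idempotents. We compute $\HH^\bullet(A)$, with its cup product $\smile$ and its bracket, from the reduced cochains $C^m=\Hom_{S^{\rm e}}(J^{\otimes_Sm},A)$. The differential of $f\in C^{m-1}$ is
\begin{align*}
\delta f(a_1,\dots,a_m)={}&a_1f(a_2,\dots,a_m)+\sum_{j=1}^{m-1}(-1)^jf(\dots,a_ja_{j+1},\dots)\\
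&+(-1)^mf(a_1,\dots,a_{m-1})a_m.
\end{align*}
If $D$ is a derivation with $D(S)=0$ and $D(J)\subset J$, and $y\in C^m$, then
\begin{equation}\label{Lie}
[D,y](a_1,\dots,a_m)=D(y(a_1,\dots,a_m))-\sum_jy(\dots,Da_j,\dots).
\end{equation}

\subsection{Frobenius algebras and complete cohomology}
A {\it Frobenius form} on $A$ is a linear form $\ep$ for which $(a,b)\mapsto\ep(ab)$ is non-degenerate. Its {\it Nakayama automorphism} $\nu$ is defined by $\ep(ab)=\ep(b\nu(a))$. Changing $\ep$ changes $\nu$ by an inner automorphism. If $A$ is elementary, the {\it Nakayama permutation} $\pi$ is given by $\nu(e_i)\equiv e_{\pi(i)}$ modulo $J$. We need the following facts.

\begin{enumerate}
\item[(F1)] (\cite{Wang1,Wang2}, see also \cite[Sections 1 and 2]{ISU}.) The complete cohomology $\cHH^\bullet(A)$ is the cohomology of $\Hom_{A^{\rm e}}(P,A)$ for a complete resolution $P$ of $A$. It is a Gerstenhaber algebra under the Yoneda product and Wang's bracket. The natural map $\HH^\bullet(A)\to\cHH^\bullet(A)$ preserves both operations. It is bijective in positive degrees and surjective in degree zero.
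\item[(F2)] (\cite[Section 2]{ISU}.) We have $\cHH^{-r-1}(A)\cong\Hh_r(A,A_{\nu^{-1}})$ for $r\ge1$. The groups $\cHH^{-1}(A)$ and $\cHH^0(A)$ are the kernel and cokernel of
\[
\mu:\Hh_0(A,A_{\nu^{-1}})\to\HH^0(A),\qquad a\mapsto\sum_iu_iav_i,
\]
where $(u_i)$ and $(v_i)$ are bases of $A$ with $\ep(v_iu_j)=\delta_{ij}$.
\item[(F3)] (\cite{KK,LZZ}, see also \cite[Section 3]{ISU}.) The pairing $\ep(f(a_1,\dots,a_r)a_0)$ identifies $\HH^r(A)$ with the dual of $\Hh_r(A,A_\nu)$. For any automorphism $\theta$ of any algebra $A$, the map $\theta^{\otimes(r+1)}$ induces the identity of $\Hh_r(A,A_\theta)$.
\end{enumerate}

\begin{theo}[{\cite{LZZ,Volkov} and \cite[Section 4]{ISU}}]\label{theo-known}
If a Frobenius algebra $A$ has a semisimple Nakayama automorphism, then $\HH^\bullet(A)$ and $\cHH^\bullet(A)$ are BV algebras.
\end{theo}

Our obstruction applies to a weaker property, which does not require $\Delta^2=0$.

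\begin{defi}
We say that $A$ satisfies {\it condition} (G) if there is a linear operator $\Delta$ of degree $-1$ on $\HH^\bullet(A)$ such that (\ref{BV}) holds for all $\alpha,\beta$ of positive degree.
\end{defi}

\begin{lem}\label{lem-G}
Let $A$ be a Frobenius algebra. If $\HH^\bullet(A)$ or $\cHH^\bullet(A)$ is a BV algebra, then $A$ satisfies {\rm(G)}. Condition {\rm(G)} is preserved by extension of the ground field.
\end{lem}

\begin{proof}
The case of $\HH^\bullet(A)$ is clear. Given a BV operator on $\cHH^\bullet(A)$, keep it in degrees at least $2$, and lift its component $\cHH^1(A)\to\cHH^0(A)$ linearly to $\HH^0(A)$. For $\alpha,\beta$ of positive degree, (\ref{BV}) is an equation in positive degree, so it holds by (F1). The last assertion holds because the Hochschild complex and its operations commute with extension of scalars.
\end{proof}

\section{An obstruction for graded Frobenius algebras}\label{sec-obs}

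In this section $A=A_0\oplus\cdots\oplus A_d$, with $d\ge1$, is a connected graded algebra with $A_0=S=\bigoplus_ike_i$. We assume that $A$ has a Frobenius form $\ep$ vanishing on $A_0,\dots,A_{d-1}$. Then $\nu$ preserves degrees and $\nu(e_i)=e_{\pi(i)}$. The space $A_d$ is annihilated by $J$ on both sides. It has a basis of elements $c_i\in e_iA_de_{\pi(i)}$ with $\ep(c_i)=1$.

Put $V=A_1$. For $m\ge2$ let
\[
W_m=\bigoplus_ie_i\,V^{\otimes_Sm}\,e_{\pi(i)},\qquad
t(v_1\otimes\cdots\otimes v_m)=(-1)^{m-1}v_2\otimes\cdots\otimes v_m\otimes\nu(v_1).
\]
The operator $t$ acts on $W_m$, and $t^m=\nu^{\otimes m}$. Let $K_m\subset W_m$ be the intersection of the kernels of the $m-1$ maps which multiply two adjacent factors.

We call a derivation $D$ of $A$ {\it homogeneous} if it preserves degrees, vanishes on $S$, commutes with $\nu$, and acts on $A_d$ as a scalar. We write $D_j$ for its action on the $j$-th tensor factor of $W_m$. An example is the {\it Euler derivation} $E$, which is multiplication by $n$ on $A_n$.

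\begin{prop}\label{prop-obs}
Assume that $A$ satisfies {\rm(G)}, and let $D$ be a homogeneous derivation. Then there is a scalar $\omega_D\in k$ with the following property. If $m\ge2$, $0\ne\xi\in K_m$ and $\omega\in k$ satisfy
\[
t\xi=\xi,\qquad D_m\xi\in(t-1)K_m,\qquad(D_1+\cdots+D_m)\xi=\omega\xi,
\]
then $\omega=\omega_D$.
\end{prop}

\begin{proof}
Let $\Delta$ be as in (G). The element $\Delta(D)$ is central in $A$, and hence so is its component in $A_0$. As $A$ is connected, this component is a scalar $s$. Let $h$ be the scalar by which $D$ acts on $A_d$. We show that $\omega_D=h-s$ has the required property.

For $f\in C^{m-1}$ define a linear form on $W_m$ by
\[
f^\flat(v_1\otimes\cdots\otimes v_m)=\ep(f(v_1,\dots,v_{m-1})v_m).
\]
The inner terms of $\delta f$ vanish on $K_m$, and $\ep(v_1f(v_2,\dots,v_m))=\ep(f(v_2,\dots,v_m)\nu(v_1))$. Therefore
\begin{equation}\label{flat}
\ep(\delta f(\eta))=(-1)^{m-1}f^\flat((t-1)\eta)\qquad(\eta\in K_m).
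\end{equation}
Taking $\eta=\xi$, we see that $\varphi(g)=\ep(g(\xi))$ defines a linear form $\varphi$ on $\HH^m(A)$. If $f$ is a cocycle, then $f^\flat$ vanishes on $(t-1)K_m$ by (\ref{flat}), so that $\varphi(f\smile D)=f^\flat(D_m\xi)=0$. By graded commutativity,
\begin{equation}\label{kill}
\varphi\bigl(D\cdot\HH^{m-1}(A)\bigr)=0.
\end{equation}

Choose a linear form $\psi$ on $W_m$ with $\psi(\xi)=1$. Define $y\in C^m$ by $y(\eta)=\psi(\eta)c_i$ for $\eta\in e_iV^{\otimes_Sm}e_{\pi(i)}$, and by zero on the other components of $J^{\otimes_Sm}$ with respect to the degrees and the idempotents. The outer terms of $\delta y$ vanish because $JA_d=A_dJ=0$. The inner terms vanish because a product of two elements of $J$ has no component in $V$. Thus $y$ is a cocycle, and $\varphi(y)=1$.

Since $JA_d=0$, we have $D\smile y=0$ and $\Delta(D)y=sy$. By (\ref{Lie}), we have $\varphi([D,y])=h-\omega$. Now (\ref{BVodd}) gives $[D,y]=sy-D\Delta(y)$. Applying $\varphi$ and using (\ref{kill}), we get $h-\omega=s$.
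\end{proof}

We shall produce the tensors $\xi$ from pure tensors over the dual numbers $R=k[\hbar]/(\hbar^2)$. All maps are extended $R$-linearly.

\begin{defi}\label{def-word}
Let $m\ge2$ and $v_j\in e_{i_{j-1}}Ve_{i_j}\otimes R$ for $1\le j\le m$, with $i_m=\pi(i_0)$. Write
\[
w=v_1\otimes\cdots\otimes v_m=w_0+\hbar w_1\qquad(w_0,w_1\in W_m).
\]
We call $w$ an {\it admissible word} of length $m$ if, for some $\ell\ge1$ and $\gamma\in k^\times$,
\begin{enumerate}
\item[(a)] $v_jv_{j+1}=0$ for $j<m$, and $v_m\nu(v_1)=0$;
\item[(b)] $t^\ell w=(1+\gamma\hbar)w$;
\item[(c)] $w_0,tw_0,\dots,t^{\ell-1}w_0$ are linearly independent.
\end{enumerate}
Suppose that the reductions of the $v_j$ modulo $\hbar$ are eigenvectors of a homogeneous derivation $D$. Then the sum of their eigenvalues is called the {\it $D$-weight} of $w$. In particular, the $E$-weight is the image of $m$ in $k$.
\end{defi}

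\begin{cor}\label{cor-word}
If there are two admissible words with different $D$-weights for some homogeneous derivation $D$, then $A$ does not satisfy {\rm(G)}.
\end{cor}

\begin{proof}
Let $w$ be admissible of $D$-weight $\omega$. Property (a) passes from $w$ to $tw$, so $t^nw_0$ and $t^nw_1$ lie in $K_m$ for all $n\ge0$. By (b), we have $t^\ell w_0=w_0$ and $(t^\ell-1)w_1=\gamma w_0$. Hence
\[
t^nw_0=\gamma^{-1}(t-1)\sum_{j=0}^{\ell-1}t^{n+j}w_1\in(t-1)K_m.
\]
The tensor $\xi=\sum_{n=0}^{\ell-1}t^nw_0\in K_m$ is fixed by $t$, and it is non-zero by (c). Each $t^nw_0$ is a pure tensor of eigenvectors of $D$ whose eigenvalues add up to $\omega$. So $(D_1+\cdots+D_m)\xi=\omega\xi$, and $D_m\xi$ is a linear combination of the $t^nw_0$. If (G) holds, Proposition \ref{prop-obs} gives $\omega=\omega_D$, whatever $w$ is.
\end{proof}

\section{BV structures for algebras with radical cube zero}\label{sec-cube}

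The aim of this section is the following theorem.

\begin{theo}\label{theo-main}
Let $A$ be a connected elementary Frobenius $k$-algebra with $J^3=0$. Assume that $A$ is local or that $2\ord(\pi)\ne0$ in $k$. Then the following are equivalent:
\begin{enumerate}
\item $A$ has a semisimple Nakayama automorphism;
\item $\cHH^\bullet(A)$ is a BV algebra;
\item $\HH^\bullet(A)$ is a BV algebra;
\item $A$ satisfies {\rm(G)}.
\end{enumerate}
\end{theo}

We first recall the well-known structure of these algebras.

\begin{lem}\label{lem-structure}
Let $A$ be a connected elementary Frobenius algebra with $J^3=0$. If $J^2=0$, then $A$ has a Nakayama automorphism of order $\ord(\pi)$. If $J^2\neq0$, then $A$ has a grading and a Frobenius form as in Section \ref{sec-obs}, with $d=2$.
\end{lem}

\begin{proof}
We may assume $A\ne k$. The set $I=\{i\mid e_iJ^2=0\}$ is stable under $\pi$. For $i\in I$, the module $e_iJ$ is the simple socle of $e_iA$. So $e_iA$ and its dual $Ae_{\pi(i)}$ have dimension $2$. Hence the quiver of $A$ has an arrow $i\to\pi(i)$, which is the only arrow leaving $i$ and the only arrow entering $\pi(i)$. As $A$ is connected, $I$ is empty or contains every vertex.

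In the second case, the quiver is an oriented cycle, $J^2=0$, and rotation by one step is a Nakayama automorphism. In the first case, the minimal right ideals are the $e_iJ^2$. Choose an $S$-bimodule complement $V$ of $J^2$ in $J$. Then $A=S\oplus V\oplus J^2$ is a grading. A linear form which vanishes on $S\oplus V$ and on none of the $e_iJ^2$ is a Frobenius form.
\end{proof}

For the next three propositions, let $A=S\oplus V\oplus A_2$ be such a graded algebra. We assume that $k$ is algebraically closed, that $\ord(\pi)\ne0$ in $k$, and that $\nu$ is not semisimple. The form $\beta(v,v')=\ep(vv')$ on $V$ is non-degenerate and satisfies
\begin{equation}\label{beta}
\beta(v,v')=\beta(v',\nu v)=\beta(\nu v,\nu v'),\qquad vv'=\beta(v,v')c_i\quad(v\in e_iV).
\end{equation}

The automorphism $\nu^{\ord(\pi)}$ is not semisimple, because $\ord(\pi)\neq0$ in $k$. It is the identity on $S$ and on $A_2$. So it is not semisimple on some component $U=e_iVe_j$. We fix $(i,j)$ and let $L$ be the length of its orbit under $\pi\times\pi$. Then $L$ divides $\ord(\pi)$, and $g=\nu^L$ preserves $U$ and is not semisimple on it.

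The orbit of $(j,\pi(i))$ also has length $L$. The form $\beta$ is a $g$-invariant perfect pairing between $U$ and $U'=e_jVe_{\pi(i)}$. Hence there are $\lambda\in k^\times$, $z,a\in U$ and $z',a'\in U'$, with $z,z'\ne0$, such that
\begin{equation}\label{Jordan}
gz=\lambda z,\quad ga=\lambda(a+z),\quad gz'=\lambda^{-1}z',\quad ga'=\lambda^{-1}(a'+z').
\end{equation}
Put $x=z+\hbar a$ and $x'=z'+\hbar a'$. Then
\begin{equation}\label{eigen}
gx=\lambda(1+\hbar)x,\qquad gx'=\lambda^{-1}(1+\hbar)x'.
\end{equation}
The equality $\beta(a,z')=\beta(ga,gz')$ gives $\beta(z,z')=0$. The equality $\beta(a,a')=\beta(ga,ga')$ then gives $\beta(a,z')+\beta(z,a')=0$. Thus $\beta(x,x')=0$. By (\ref{beta}), every choice of vectors satisfying (\ref{Jordan}) yields
\begin{equation}\label{zero}
xx'=0,\qquad x'\nu(x)=0.
\end{equation}

\begin{prop}\label{case1}
Suppose that $\lambda^2=1$ and that $(j,\pi(i))$ lies in the orbit of $(i,j)$. Then $L$ is odd, and there is an admissible word of every length $m\ge2$ such that $m\equiv2\pmod L$ and $(-1)^{m-1}\lambda=1$.
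\end{prop}

\begin{proof}
Choose $h\ge0$ with $(j,\pi(i))=(\pi^h(i),\pi^h(j))$. Then $\pi^{2h}$ and $\pi$ agree on $i$ and $j$, so $2h\equiv1\pmod L$. In particular, $L$ is odd and prime to $h$.

Put $\rho=\nu^h$ and $\kappa=\lambda(1+\hbar)$. Since $\lambda=\lambda^{-1}$, we may take $z'=\rho z$ and $a'=\rho a$. Then (\ref{zero}) gives $x\cdot\rho x=0$. Write $hm=1+Ln$, so that $\rho^mx=\kappa^n\nu x$, and consider
\[
w=x\otimes\rho x\otimes\cdots\otimes\rho^{m-1}x\in W_m\otimes R.
\]
The last two relations give (a). They also give $tw=(-1)^{m-1}\kappa^{-n}\rho^{\otimes m}w$. The operator $t$ commutes with $\rho^{\otimes m}$, and $(\rho^L)^{\otimes m}w=\kappa^{hm}w$. As $L$ is odd,
\[
t^Lw=(-1)^{m-1}\kappa^{hm-Ln}w=(-1)^{m-1}\kappa w=(1+\hbar)w.
\]
This is (b) with $\ell=L$. For $0\le r<L$, the first factor of $t^rw_0$ lies in $\rho^rU$. These are $L$ distinct components of $V$, which proves (c).
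\end{proof}

\begin{prop}\label{case2}
Suppose that $\chr k\neq2$ and that the hypothesis of Proposition \ref{case1} fails. Then there is an admissible word of length $2+2Ln$ for every $n\ge0$.
\end{prop}

\begin{proof}
Put $r=1+Ln$, $m=2r$ and
\[
w=x\otimes x'\otimes\nu x\otimes\nu x'\otimes\cdots\otimes\nu^{r-1}x\otimes\nu^{r-1}x'\in W_m\otimes R.
\]
Since $\nu^{r-1}x'=g^nx'$ is a multiple of $x'$, property (a) follows from (\ref{zero}).

By (\ref{eigen}), we have $gx\otimes gx'=(1+2\hbar)\,x\otimes x'$. Hence $\nu^rx\otimes\nu^rx'=(1+2\hbar)^n\,\nu x\otimes\nu x'$, and so $t^2w=(1+2\hbar)^{-n}\nu^{\otimes m}w$. Therefore
\[
t^{2L}w=(1+2\hbar)^{-Ln}g^{\otimes m}w=(1+2\hbar)^{r-Ln}w=(1+2\hbar)w.
\]
This is (b) with $\ell=2L$.

Up to non-zero scalars, the first factors of $w_0,\dots,t^{2L-1}w_0$ are $\nu^bz$ and $\nu^bz'$ for $0\le b<L$. If the orbits of $(i,j)$ and $(j,\pi(i))$ differ, these vectors lie in $2L$ distinct components of $V$. Otherwise $\lambda\ne\lambda^{-1}$, and the two vectors lying in any one component are eigenvectors of $g$ for different eigenvalues. In both cases they are linearly independent, which proves (c).
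\end{proof}

\begin{prop}\label{case3}
Suppose that $A$ is local, $\chr k=2$ and $\lambda\neq1$. Then $A$ does not satisfy {\rm(G)}.
\end{prop}

\begin{proof}
Here $g=\nu$ and $\lambda^2\ne1$. Let $V(\zeta)$ be the generalized eigenspace of $\nu$ in $V$ for the eigenvalue $\zeta$. By (\ref{beta}), we have $V(\zeta)V(\zeta')=0$ unless $\zeta\zeta'=1$. Together with (\ref{zero}), this shows that the products $zx$, $xz$, $zz$, $z'z'$, $zz'$ and $z'z$ vanish. For $r\ge3$ put
\[
w^{(r)}=z\otimes x\otimes z^{\otimes(r-2)}\otimes z'^{\otimes r}.
\]
It satisfies (a). It satisfies (b) with $\ell=2r$, because $\nu^{\otimes2r}w^{(r)}=(1+\hbar)w^{(r)}$. It satisfies (c), because the cyclic rotations of $z^{\otimes r}\otimes z'^{\otimes r}$ are distinct words in the independent vectors $z,z'$.

If $V(1)\ne0$, choose $0\neq b\in V$ with $\nu b=b$. Then $z'b=bz=0$, and $w^{(3)}\otimes b$ is admissible with $\ell=7$ for the same reasons. The lengths $6$ and $7$ differ in $k$, so Corollary \ref{cor-word} applies with $D=E$.

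If $V(1)=0$, no eigenvalue of $\nu$ on $V$ is its own inverse. Choose one eigenvalue from each pair $\{\zeta,\zeta^{-1}\}$, taking $\lambda$ from its pair. Let $D$ be the identity on $A_2$ and on $V(\zeta)$ for the chosen $\zeta$. Let it be zero on $S$ and on the other $V(\zeta)$. Then $D$ is a homogeneous derivation. The words $w^{(3)}$ and $w^{(4)}$ have $D$-weights $3$ and $4$, so Corollary \ref{cor-word} applies again.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{theo-main}}]
By Theorem \ref{theo-known}, (1) implies (2) and (3). By Lemma \ref{lem-G}, each of these implies (4).

Suppose that (1) fails. Note that $\ord(\pi)\ne0$ in $k$ under either assumption. By Lemma \ref{lem-structure}, we have $J^2\ne0$, and $A$ is graded with a Nakayama automorphism $\nu$ which is not semisimple. By Lemma \ref{lem-G}, it suffices to disprove (G) when $k$ is algebraically closed.

If $\chr k\neq2$, Proposition \ref{case1} or Proposition \ref{case2} gives two admissible words whose lengths differ by $2L$, and $2L\ne0$ in $k$. If $\chr k=2$, then $A$ is local and $L=1$. For $\lambda=1$, Proposition \ref{case1} gives admissible words of lengths $2$ and $3$. In all these cases (G) fails by Corollary \ref{cor-word} with $D=E$. The remaining case is Proposition \ref{case3}.
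\end{proof}

For a non-degenerate bilinear form $\beta$ on a vector space $V\ne0$, let
\[
\Lambda(V,\beta)=k\oplus V\oplus kc,\qquad vv'=\beta(v,v')c,\qquad Vc=cV=0,\qquad c^2=0.
\]
This is a local Frobenius algebra with $J^3=0$. Its graded Nakayama automorphism fixes $1$ and $c$, and is given on $V$ by $\beta(v,v')=\beta(v',\nu v)$. Inner automorphisms act trivially on $J/J^2$. Hence $\cHH^\bullet(\Lambda(V,\beta))$ is a BV algebra if and only if $\nu|_V$ is semisimple.

\begin{cor}\label{cor-optimal}
Let $k$ be any field, and let $F$ be the minimal polynomial of a Nakayama automorphism of some Frobenius $k$-algebra. Then the following are equivalent:
\begin{enumerate}
\item $\cHH^\bullet(A)$ is a BV algebra for every Frobenius $k$-algebra $A$ having a Nakayama automorphism with minimal polynomial $F$;
\item $F$ has no repeated root in the algebraic closure of $k$.
\end{enumerate}
\end{cor}

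\begin{proof}
Theorem \ref{theo-known} shows that (2) implies (1). Conversely, let $(A',\ep')$ be a Frobenius algebra realizing $F$. Take $V=A'$, $\beta(a,b)=\ep'(ab)$ and $A=\Lambda(V,\beta)$. Then $\nu|_V$ is the Nakayama automorphism of $A'$. Since $F(1)=0$, the minimal polynomial of $\nu$ on $A$ is $F$. If $F$ has a repeated root, $\cHH^\bullet(A)$ is not a BV algebra by Theorem \ref{theo-main}.
\end{proof}

\section{BV structures for self-injective Nakayama algebras}\label{sec-Nak}

Let $Q$ be the cyclic quiver with vertices $v\in\mathbb Z/s$ and arrows $\alpha_v:v\to v+1$, and let $R_Q$ be its arrow ideal. Put $A=kQ/R_Q^N$ with $N\ge2$, and $x=\sum_v\alpha_v$. If $\varrho$ denotes rotation by one step, then $\varrho^{N-1}$ is a Nakayama automorphism.

\begin{theo}\label{theo-Nak}
For every field $k$ and all $s\ge1$ and $N\ge2$, the ring $\cHH^\bullet(A)$ is a BV algebra.
\end{theo}

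The corresponding statement for $\HH^\bullet(A)$ is the main theorem of \cite{BIKLZ}. As in that paper, we build the operator in the non-semisimple case from the Gerstenhaber structure. We replace their explicit computation of brackets by a symmetry argument.

\begin{prop}\label{prop-Nak}
Assume that $s=0$ in $k$. Let $H$ be the even part of $\cHH^\bullet(A)$. Let $Y$ be the derivation which multiplies a path by the number of times it contains $\alpha_0$. Then:
\begin{enumerate}
\item multiplication by $Y$ maps $H$ bijectively onto the odd part, and $Y^2=0$;
\item $[H,H]=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\chi(2i)=iN$ and $\chi(2i+1)=iN+1$. Let $P_n=\bigoplus_vAe_v\otimes e_{v+\chi(n)}A$, with generators $[v]_n=e_v\otimes e_{v+\chi(n)}$, and let
\[
d[v]_{2i+1}=x[v+1]_{2i}-[v]_{2i}x,\qquad d[v]_{2i}=\sum_{b=0}^{N-1}x^b[v+b]_{2i-1}x^{N-1-b}.
\]
For $n\ge0$ this is Bardzell's bimodule resolution of $A$ \cite{Bardzell}. The formulas have period $2s$, so for $n\in\mathbb Z$ they define a complete resolution $P$.

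The space $\Hom_{A^{\rm e}}(P_n,A)$ is the direct sum, over $0\le j<N$ with $j\equiv\chi(n)\pmod s$, of the spaces of cochains
\[
(f,j):[v]_n\mapsto f(v)e_vx^j\qquad(f:\mathbb Z/s\to k).
\]
Put $(\sigma f)(v)=f(v+1)$ and $\Sigma_b=1+\sigma+\cdots+\sigma^{b-1}$. The differential has the components
\begin{align*}
(f,j)&\mapsto((\sigma-1)f,j+1)&&(n\text{ even},\ j\le N-2),\\
(f,0)&\mapsto(\Sigma_Nf,N-1)&&(n\text{ odd}),
\end{align*}
and the complex is the direct sum of these two-term complexes.

A complex of the second kind occurs only if $N$ is prime to $s$. In that case write $NN'=1+ls$ with $N'>0$. Then
\[
\Sigma_N\,(1+\sigma^N+\cdots+\sigma^{N(N'-1)})=1+l\Sigma_s,\qquad\Sigma_s^2=s\Sigma_s=0.
\]
So $\Sigma_N$ is invertible, and these complexes are acyclic.

It follows that $\cHH^{2i}(A)$ has a basis consisting of the classes $r_{i,j}$ of $(1,j)$, where $0\le j\le N-2$ and $j\equiv iN\pmod s$. For the same $j$, the classes $r'_{i,j}$ of $(\mathbf 1_0,j+1)$ form a basis of $\cHH^{2i+1}(A)$. Here $\mathbf 1_0$ is the indicator function of the vertex $0$. The class of $(f,j+1)$ in degree $2i+1$ is $\bigl(\sum_vf(v)\bigr)r'_{i,j}$.

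(1) We have $Y=r'_{0,0}$. The class $r_{i,j}$ lifts to the chain map $[v]_{n+2i}\mapsto[v]_nx^j$. Composing it with $Y$ gives $Yr_{i,j}=r'_{i,j}$, which proves the first assertion. For $(i,j)=(s,0)$ the chain map is an isomorphism, so $u=r_{s,0}$ is a unit of degree $2s$.

If a path $a$ contains $\alpha_0$ exactly $n(a)$ times, put $h(a)=\binom{n(a)}2a$. Then $\delta h=-Y\smile Y$, so $Y^2=0$. (This is the usual argument for Euler classes, cf.\ \cite{Muro}.)

(2) The group $G=\langle\varrho\rangle$ acts on $P$ by $[v]_n\mapsto[v+1]_n$. Every even class is represented by a $G$-invariant cocycle. Every $G$-invariant cocycle of odd degree is a coboundary, since $\sum_vf(v)=0$ for constant $f$.

The group $G$ permutes the vertices freely. Hence the terms of $P_{\ge0}$, and those of the reduced bar resolution $A\otimes_SJ^{\otimes_S\bullet}\otimes_SA$, are induced from projective $A^{\rm e}$-modules to the skew group algebra $A^{\rm e}\rtimes G$. Both complexes are thus projective resolutions of $A$ over $A^{\rm e}\rtimes G$, and there are $G$-equivariant comparison maps in both directions. So the two statements about invariant cocycles also hold for the reduced cochains $C^n$ with $n>0$.

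The bracket of two invariant cochains is invariant. Therefore $[r,r']=0$ for all $r,r'\in H$ of positive degree. Every homogeneous element of $H$ acquires positive degree after multiplication by a power of the unit $u$. The Leibniz rule, applied in each variable in turn, now gives $[H,H]=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{theo-Nak}}]
If $s\neq0$ in $k$, then $\varrho^{N-1}$ is semisimple and Theorem \ref{theo-known} applies. Otherwise $\cHH^\bullet(A)=H\oplus YH$ by Proposition \ref{prop-Nak}. The map $\partial=[Y,-]$ is a derivation of $H$. Define
\[
\Delta(r)=0,\qquad\Delta(Yr)=-\partial(r)\qquad(r\in H).
\]
Clearly $\Delta^2=0$. From $[H,H]=0$, $[Y,Y]=0$ and the Leibniz rule we get, for $r,r'\in H$,
\[
[Yr,r']=r\,\partial(r')=-[r',Yr],\qquad[Yr,Yr']=Y\bigl(r\,\partial(r')-r'\partial(r)\bigr).
\]
Since $\partial$ is a derivation and $Y^2=0$, these are the values of the right hand side of (\ref{BV}). For two even elements both sides of (\ref{BV}) vanish.
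\end{proof}

\begin{rem}
Take $N=2$ and $s=p=\chr k>0$. Then $\pi$ is a $p$-cycle, so no Nakayama automorphism is semisimple, even on $A/J$. Thus the assumption on $\pi$ cannot be omitted from Theorem \ref{theo-main}.
\end{rem}

\section{Examples}\label{sec-ex}

\subsection{The case of dimension four}\label{sub-four}
Assume that $\chr k\ne2$, and let
\[
B=k\langle x,y\rangle/(x^2,\ xy+yx,\ y^2-xy).
\]
This is $\Lambda(V,\beta)$ with $V=kx\oplus ky$ and $c=xy$. It is the Koszul dual of a Jordan plane; see \cite{LS} for the Hochschild cohomology of the latter. Its Nakayama automorphism is given by
\[
\nu_B(x)=-x,\qquad\nu_B(y)=-y-2x.
\]
By Theorem \ref{theo-main}, neither $\cHH^\bullet(B)$ nor $\HH^\bullet(B)$ is a BV algebra.

\begin{rem}\label{rem-FK}
We have not been able to reconcile the statement of \cite{HL} mentioned in the introduction with Theorem \ref{theo-known}. The Fomin-Kirillov algebra in question has generators $a,b,c$ and relations $a^2$, $b^2$, $c^2$, $ab+bc+ca$, $ba+ac+cb$. Its graded Nakayama automorphism commutes with all graded automorphisms, and in particular with the permutations of $a,b,c$. It is therefore semisimple when $\chr k\neq3$.
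\end{rem}

\subsection{The case of dimension five}
Let $k$ be arbitrary, and let $V$ have basis $x,y,z$. Put
\[
\beta(x,z)=\beta(z,x)=\beta(y,y)=\beta(y,z)=1,
\]
and let $\beta$ vanish on the other pairs of basis vectors. Then $\nu x=x$, $\nu y=y+x$ and $\nu z=z-y$. By Theorem \ref{theo-main}, neither the complete cohomology nor the Hochschild cohomology of $\Lambda(V,\beta)$ is a BV algebra.

\begin{prop}\label{prop-min}
Let $k$ be algebraically closed. The least dimension of a Frobenius $k$-algebra whose complete cohomology ring is not a BV algebra is $4$ if $\chr k\ne2$, and $5$ if $\chr k=2$.
\end{prop}

\begin{proof}
Let $A$ be such an algebra with $\dim A\le4$. It is not symmetric, so it is basic and has a non-commutative block. If this block is local, then its Loewy layers have dimensions $1,2,1$. If it is not local, it has at least two indecomposable projectives, each of dimension at least $2$. Hence $\dim A=4$, and $A$ is either $\Lambda(V,\beta)$ with $\dim V=2$, or the Nakayama algebra with $s=N=2$. Theorem \ref{theo-Nak} excludes the latter.

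If $M=(\beta_{ij})$ is the Gram matrix of $\beta$, then $\nu|_V=M^{-1}M^{\rm T}$ has trace $2-(\beta_{12}-\beta_{21})^2/\det M$. In characteristic $2$, a repeated eigenvalue forces this trace to vanish. Then $M$ is symmetric and $\nu=\mathrm{id}$. So $\nu$ is semisimple in characteristic $2$. The two examples above complete the proof.
\end{proof}

\subsection{The case $J^4=0$}
Assume that $\chr k\ne2$ and that $q\in k^\times$ is not a root of unity. Let $B$ be as in Subsection \ref{sub-four}, with Frobenius form $\ep_B$, and let $\sigma$ act on $B_n$ by $q^n$. Put
\[
A=B\oplus B\tau,\qquad\tau b=\sigma(b)\tau,\qquad\tau^2=0.
\]
The construction is modelled on the quantum exterior algebra studied in \cite{BGMS,BJ}. The algebra $A$ is local of dimension $8$, with $J^4=0$. It is bigraded by the degree in $B$ and the degree in $\tau$. The Frobenius form $\ep(b+b'\tau)=\ep_B(b')$ has Nakayama automorphism
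\[
\nu|_B=\sigma^{-1}\nu_B,\qquad\nu(\tau)=q^2\tau.
\]
This is not semisimple on $J/J^2$, so no Nakayama automorphism of $A$ is semisimple.

\begin{prop}\label{prop-eight}
The ring $\cHH^\bullet(A)$ has dimension $8$ and zero bracket. In particular, it is a BV algebra. The ring $\HH^\bullet(A)$ is not a BV algebra.
\end{prop}

\begin{proof}
We first locate the homology $\Hh_\bullet(A,A_\theta)$ for $\theta=\nu^{\pm1}$. On chains of total bidegree $(m_1,m_2)$, the only eigenvalue of $\nu$ is $(-1)^{m_1}q^{2m_2-m_1}$. By (F3), the homology vanishes in this bidegree unless $m_1=2m_2$.

The normalized bar resolution of $A$ relative to $B$ has terms $A\otimes_B(B\tau)^{\otimes_Bi}\otimes_BA$. Since $A^{\rm e}$ is free over $B^{\rm e}$ and $B\tau\cong B_\sigma$, it gives a spectral sequence, compatible with the bigrading,
\[
E^1_{ij}=\Hh_j\bigl(B,\,A_\theta\otimes_B(B\tau)^{\otimes_Bi}\bigr)\Longrightarrow\Hh_{i+j}(A,A_\theta).
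\]
In $\tau$-degree $m_2$, the coefficient bimodule is zero or $B_{\theta\sigma^{m_2}}$. The automorphism $\theta\sigma^{m_2}=\nu_B^{\pm1}\sigma^{m_2\mp1}$ has the single eigenvalue $(-1)^{m_1}q^{m_1(m_2\mp1)}$ on chains of $B$ of degree $m_1$. By (F3) for $B$, the homology vanishes unless $m_1(m_2\mp1)=0$.

Thus only the bidegrees $(0,0)$ and $(2,1)$ remain for $\theta=\nu$, and only $(0,0)$ remains for $\theta=\nu^{-1}$. The normalized chains of bidegree $(0,0)$ are the multiples of $1\in A$. By the duality in (F3), we obtain
\[
\Hh_\bullet(A,A_{\nu^{-1}})=k\cdot1,\qquad\HH^\bullet(A)=\HH^\bullet(A)_0\oplus kc_A.
\]
Here $c_A=xy\tau\in\HH^0(A)$, and the subscript $0$ denotes the classes of degree-preserving cochains.

Taking homogeneous dual bases, we see that $\mu(1)$ is a multiple of $c_A$. Moreover,
\[
\ep(\mu(1))=\sum_i\ep(v_i\nu(u_i))=\operatorname{tr}\nu=(1-q^{-1})^2(1+q^2)\ne0.
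\]
By (F1) and (F2), $\cHH^\bullet(A)\cong\HH^\bullet(A)_0$ as Gerstenhaber algebras.

The algebra $A$ is a twisted tensor product of $B$ and $T=k[\tau]/(\tau^2)$. Grimley, Nguyen and Witherspoon \cite[Section 6]{GNW}, refining \cite[Theorem 4.7]{BO}, proved the following: the part of the Hochschild cohomology of such a product in the internal degrees on which the twist is trivial is, as a Gerstenhaber algebra, the tensor product of the corresponding parts for the factors. In our case this says
\[
\HH^\bullet(A)_0\cong\HH^\bullet(B)_0\otimes\HH^\bullet(T)_0.
\]

The second factor is spanned by $1$ and the Euler derivation, and its bracket is zero. The degree-preserving reduced cochains of $B$ have dimensions $1,5,4$ in degrees $0,1,2$, and vanish in higher degrees. The relations of $B$ show that the degree-preserving derivations are spanned by $E$ and by $D:x\mapsto0,\ y\mapsto x$. Hence $\HH^\bullet(B)_0$ has dimensions $1,2,1$. The operator $[E,-]$ vanishes on it. The operator $[D,-]$ vanishes in degree $1$, and it is nilpotent on the line $\HH^2(B)_0$. Finally, $\HH^3(B)_0=0$. So the bracket of the first factor is also zero. This proves the assertions on $\cHH^\bullet(A)$, with $\Delta=0$.

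Define $f:B\to B$ by $f(1)=f(y)=0$, $f(x)=x$ and $f(xy)=xy$. Evaluation on $V\otimes V$ shows that $\delta f=E\smile D$. The maps $f$, $E$ and $D$ commute with $\sigma$. We extend them to $A$ by $f(b\tau)=f(b)\tau$, and likewise for $E$ and $D$. The identity $\delta f=E\smile D$ persists, so $ED=0$ in $\HH^2(A)$. Also $c_AE=c_AD=0$. The classes $E$ and $D$ are linearly independent, since their actions on $J/J^2$ are.

Suppose that $\Delta$ is a BV operator on $\HH^\bullet(A)$. By (\ref{BVodd}), we have $2c_A=[E,c_A]=\Delta(E)c_A$. Hence $\Delta(E)\in2+kc_A$. Then $0=[E,D]=2D-\Delta(D)E$, where $\Delta(D)E\in kE$. This is a contradiction.
\end{proof}

\end{document}
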